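\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Equitable Scheduling on a Single Machine to Within One Day}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In equitable scheduling, $n$ clients submit one job each on each of $m$ days, and every client has to be served on time on at least $k$ days. For identical days with a single deadline, Heeger et al.\ gave an algorithm that reaches $2\lfloor k/3\rfloor$ days per client whenever $k$ days are possible. We reach $k-1$ days in deterministic polynomial time. This is optimal for every $k\ge1$ unless $\mathrm{P}=\mathrm{NP}$. We also answer the question whether such approximations exist when the days differ. They do not: it is NP-hard to distinguish instances with value $k$ from instances with value $0$, for every fixed $k$ and even for $k=\Theta(\log n/\log\log n)$. Without precedence constraints, this threshold is tight up to a constant factor.
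\end{abstract}

\section{Introduction}

Minimizing the number of tardy jobs on a single machine is a classical problem with a fast exact algorithm~\cite{Moore}. If the same clients return day after day, however, an optimal schedule for each day may reject the same clients every time. Heeger, Hermelin, Mertzios, Molter, Niedermeier, and Shabtay~\cite{HHMMNS} therefore proposed to plan all $m$ days together and to require that every client is on time on at least $k$ of them. Their model has since been extended to completion times, waiting times, lateness, and interval scheduling~\cite{HHIMS,HMNPS,KPS}.

The problem is NP-hard even when all days are identical and all jobs share one deadline. For this case, the approximation theorem of~\cite{HHMMNS} states that if $k$ days per client are possible, then $2\lfloor k/3\rfloor$ days per client can be achieved in $O(n(k+\log n))$ time. That paper asks whether similar results hold when the days differ.

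The case of identical days has also been studied as \emph{$k$-times bin packing}, where the application is to share an insufficient electricity supply among households. There $k$ is kept and the number of bins, that is, days, is minimized. Baghel, Ravsky, and Segal-Halevi~\cite{BRS} use $\mathrm{OPT}_k+O(k\log^2\mathrm{OPT}_1)$ bins, where $\mathrm{OPT}_k$ is the optimum for $k$ copies of each item. The algorithm of Doron-Arad, Kulik, and Shachnai~\cite{DKS} for bin packing with a partition matroid uses $\mathrm{OPT}_k+O(\mathrm{OPT}_k/(\ln\ln\mathrm{OPT}_k)^{1/17})$ bins. One unit of $k$ corresponds to about $m/k$ days, so for bounded $m/k$ neither bound gives a constant additive error in $k$. A constant additive error in the number of \emph{days} was recently shown to be NP-hard to achieve already for $k=1$, and the additive gap of the configuration LP in that measure is unbounded~\cite{OpenAI}. We show that the situation is very different when the error is measured in $k$.

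\subsection{Three Problem Variants}

We use the terminology of~\cite{HHMMNS} and write $[n]=\{1,\dots,n\}$. A schedule for a day is an order of that day's jobs. A client is \emph{satisfied} on a day if its job completes by the deadline. A set of $m$ schedules is \emph{$k$-equitable} if every client is satisfied on at least $k$ days.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Equitable Scheduling with Single Deadlines} (ESSD):\\[4pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & Nonnegative integer processing times $p_{i,j}$ and deadlines $d_j$ for all clients $i\in[n]$ and days $j\in[m]$, and an integer $k\le m$.\\
Task: & Find a $k$-equitable set of schedules.
\end{tabularx}
\end{minipage}}\end{center}

We also consider two further variants.
\begin{itemize}
\item ESSD* is the special case of identical days: $p_{i,j}=p_i$ and $d_j=d$.
\item In ESPC, all jobs have unit length, each day has a single deadline, and the schedule of each day must respect a given precedence DAG for that day.
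\end{itemize}
Numbers may be encoded in binary. Logarithms are to base two.

\subsection{Our Results}

\begin{itemize}
\item For ESSD* we compute a $(k-1)$-equitable set of schedules in polynomial time whenever a $k$-equitable one exists (Theorem~\ref{thm:main}). For any fixed $q$, we can moreover ensure that at most $n/q$ clients fall short of $k$. The loss of one day is unavoidable for every $k\ge 1$ unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:exact}). We also show that the configuration LP determines the best $k$ up to an additive constant (Corollary~\ref{cor:gap}).
\item For ESSD it is NP-hard to find even a $1$-equitable set of schedules when a $k$-equitable one exists. This holds for every fixed $k$ and for $k=\Theta(\log n/\log\log n)$ (Theorem~\ref{thm:hard}). When $k$ is a sufficiently large multiple of $\log n/\log\log n$, the task can be solved in polynomial time (Theorem~\ref{thm:threshold}).
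\item The same hardness holds for ESPC (Corollary~\ref{cor:espc}). So both approximation questions of~\cite{HHMMNS} have a negative answer.
\end{itemize}
Theorem~\ref{thm:main} settles the approximability of ESSD*, but the degree of its running time is an enormous constant. It does not replace the fast algorithm of~\cite{HHMMNS} in practice.

\section{Identical Days}

In this section, we determine the best guarantee for ESSD* that is achievable in polynomial time.

\subsection{Hardness Result}

NP-hardness for $k=1$ was shown in~\cite{HHMMNS}. We first observe that no other value of $k$ is easier.

\begin{theorem}\label{thm:exact}
For every fixed $k\ge1$, ESSD* is NP-hard, even if $m=k+1$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Partition}~\cite{Karp}, which asks whether given positive integers with sum $2B$ can be split into two groups of sum $B$. Create one client for each integer, with that integer as its processing time, and $k-1$ further clients with processing time $B$. Set $m=k+1$ and $d=kB$.

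$(\Rightarrow)$: A solution splits the clients into $k+1$ groups of total processing time $B$ each. Schedule the $j$th group last on day $j$.

$(\Leftarrow)$: In a $k$-equitable set of schedules, the sets of unsatisfied clients of the $k+1$ days are pairwise disjoint, and each has total processing time at least $B$. Hence they partition the clients and each has total exactly $B$. The added clients fill $k-1$ of these sets, and the other two solve the \textsc{Partition} instance.
\end{proof}

\subsection{Algorithmic Results}

Jobs of length zero can be scheduled first, so we assume $p_1\ge\dots\ge p_n\ge1$ and $k\ge1$. We write $p(S)=\sum_{i\in S}p_i$. A \emph{configuration} is a set $S\subseteq[n]$ with $p(S)\le d$. Our task is to choose one configuration for each day.

A \emph{fractional solution} is a finite list of \emph{pieces}. Each piece $a$ belongs to one day and has a configuration $S_a$ and a rational weight $x_a>0$. The weights of each day sum to one. A piece is \emph{fractional} if $x_a<1$. We define the service of client $i$ and of the prefix $[i]$ as
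\[
c_i=\sum_{a:\,i\in S_a}x_a
\qquad\text{and}\qquad
\Pi_i=c_1+\dots+c_i=\sum_a x_a\,|S_a\cap[i]|.
\]

The plan is as follows. Since all clients have the same target, an exchange argument shows that it suffices to achieve $\Pi_i\ge(k-1)i$ for all $i$. So we may lose $i$ units of service on the prefix $[i]$. We round a fractional solution in rounds. A round that starts with $N$ fractional pieces removes a constant fraction of them and loses only $N^{-1/22}\,i$. These losses sum to a small multiple of $i$ if we stop at a large constant number of fractional pieces. Rounding the remaining pieces costs only a constant on each prefix. This is harmless for long prefixes, and we protect the short prefixes by guessing the days of the first few clients.

We start with two simple lemmas on prefixes.

\begin{lemma}\label{lem:exchange}
Let $k_1,\dots,k_n\in\{k-1,k\}$. Given one configuration per day such that $\Pi_i\ge k_1+\dots+k_i$ for all $i$, one can compute in polynomial time one configuration per day such that $c_i\ge k_i$ for all $i$.
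\end{lemma}

\begin{proof}
Let $i$ be the first client with $c_i<k_i$. By the inequality for $\Pi_i$, there is some $h<i$ with $c_h>k_h$. Then $c_h\ge k>c_i$, so the configuration of some day contains $h$ but not $i$. Replace $h$ by $i$ on that day. This is feasible because $p_i\le p_h$.

All clients before $i$ still meet their targets, so the inequalities for prefixes shorter than $i$ still hold. The service of the other prefixes is unchanged. The total deficit $\sum_\ell\max\{0,k_\ell-c_\ell\}$ has dropped by one, so at most $nk$ such steps are needed.
\end{proof}

\begin{lemma}\label{lem:floor}
Let $y\in[0,1]^n$ satisfy $\sum_ip_iy_i\le d$, and let $Y_i=y_1+\dots+y_i$ and $Y_0=0$. Then $S(y):=\{i:\lfloor Y_i\rfloor>\lfloor Y_{i-1}\rfloor\}$ is a configuration with $|S(y)\cap[i]|=\lfloor Y_i\rfloor$ for all $i$. In particular, if $y_1,\dots,y_h\in\{0,1\}$, then $S(y)\cap[h]=\{i\le h:y_i=1\}$.
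\end{lemma}

\begin{proof}
Each difference $\lfloor Y_i\rfloor-\lfloor Y_{i-1}\rfloor$ is $0$ or $1$, which gives the claims on prefixes. With $p_{n+1}=0$, we have
\[
p(S(y))=\sum_i(p_i-p_{i+1})\lfloor Y_i\rfloor\le\sum_i(p_i-p_{i+1})Y_i=\sum_ip_iy_i\le d.\qedhere
\]
\end{proof}

Next, we compute the initial fractional solution. This amounts to solving a configuration LP approximately, which we do by Blackwell's approachability argument~\cite{Blackwell}. Given $J\ge0$ and sets $P_1,\dots,P_m\subseteq[J]$, call a fractional solution \emph{conforming} if $S_a\cap[J]=P_j$ for every day $j$ and every piece $a$ of that day.

\begin{lemma}\label{lem:lp}
Let $0<\eps\le1$. If there is a conforming fractional solution with $c_i\ge k$ for all $i$, then one with $c_i\ge k-\eps$ for all $i$ can be computed in time polynomial in the input size and $1/\eps$.
\end{lemma}

\begin{proof}
Let $k'=k-\eps/2$, $\gamma=\eps/(2m)$, and $T=\lceil4nm^2/\eps^2\rceil$. Start with $w^0=0\in\mathbb{R}^n$. In iteration $t\in[T]$, use $w^{t-1}\ge0$ as client profits. For each day $j$, compute a configuration $S^t_j$ with $S^t_j\cap[J]=P_j$ whose profit is at least $1-\gamma$ times the maximum. The fully polynomial-time approximation scheme for \textsc{Knapsack}~\cite{IK} does this. Let $c^t_i=|\{j:i\in S^t_j\}|$ and $w^t_i=\max\{0,w_i^{t-1}+k'-c_i^t\}$.

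The assumed fractional solution shows that
$\sum_iw_i^{t-1}c_i^t\ge(1-\gamma)k\sum_iw_i^{t-1}\ge k'\sum_iw_i^{t-1}$.
Since $|k'-c^t_i|\le m$, it follows that $\|w^t\|_2^2\le\|w^{t-1}\|_2^2+nm^2$. Hence
\[
Tk'-\sum_{t=1}^Tc^t_i\le w^T_i\le m\sqrt{nT}\le T\eps/2
\]
for every $i$. Make each $S^t_j$ a piece of day $j$ with weight $1/T$.
\end{proof}

The next lemma removes a constant fraction of the fractional pieces. It is a weak form of the partial coloring method~\cite{Beck,Spencer,LM}, which Hoberg and Rothvoss~\cite{HR} used for bin packing. We give a direct proof in exact rational arithmetic. The device of discarding directions with large eigenvalues is known in discrepancy theory; see, e.g.,~\cite{BJM}.

\begin{lemma}\label{lem:partial}
Let $x\in\mathbb{R}^N$ be the weights of the $N\ge48$ fractional pieces of a fractional solution. Suppose we are given at most $N/24$ sets of these pieces, called blocks, a rational $L>0$, and rational vectors $f_1,\dots,f_T\in[0,1]^N$ with $\sum_{t<T}\|f_{t+1}-f_t\|_\infty\le L$. Then one can compute in polynomial time weights $x'\ge0$ such that
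\begin{enumerate}
\item every day and every block has the same total weight under $x'$ as under $x$,
\item at least $N/6$ entries of $x'$ are zero, and
\item $|\langle f_t,x'-x\rangle|\le1600\,LN^{-1/3}$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A day with a fractional piece has at least two of them. So we can form $\nu$ disjoint pairs of pieces, each within one day, where $N/3\le\nu\le N/2$. For each pair $(a,b)$, introduce a variable $z_{ab}\in[-x_a,x_b]$ and set $x'_a=x_a+z_{ab}$ and $x'_b=x_b-z_{ab}$. Unpaired pieces keep their weights. This preserves the weight of each day, and $\|z\|_2^2\le\nu$. If $z_{ab}$ is an endpoint of its interval, then $x'_a=0$ or $x'_b=0$.

For $\rho>0$, select $f_1$ and then scan the sequence, selecting each vector whose $\ell_\infty$-distance from the last selected one exceeds $\rho$. This selects fewer than $1+L/\rho$ vectors, and every $f_t$ is within distance $\rho$ of one of them. Let $\delta=48L/N$ and $\mu=\lceil N^{2/3}\rceil$. With $\rho=\delta$ we obtain at most $N/24$ \emph{coarse} vectors. With $\rho=L/\mu^2$ we obtain at most $\mu^2$ \emph{fine} vectors. For each fine vector $f$, fix a coarse vector $\hat f$ within distance $\delta$.

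Let $A$ be the matrix with one row for each fine vector $f$, defined by $(Az)_f=\langle f-\hat f,x'-x\rangle$. Its entries have absolute value at most $2\delta$, so $A^\top A$ has trace at most $4\delta^2\mu^2\nu$. Thus at most $\nu/8$ eigenvalues of $A^\top A$ exceed $\theta:=32\delta^2\mu^2$. Diagonalize the quadratic form $\|Az\|_2^2-\theta\|z\|_2^2$ over $\mathbb{Q}$ by symmetric Gaussian elimination. By Sylvester's law of inertia, at most $\nu/8$ diagonal entries are positive. The basis vectors of the other entries span a subspace $V$ of codimension at most $\nu/8$ on which $\|Az\|_2^2\le\theta\|z\|_2^2$.

Let $\lambda=16\delta\mu$, so that $\lambda^2=8\theta$. Consider the polytope of all $z$ that lie in the given intervals and satisfy the following constraints:
\begin{itemize}
\item $z\in V$, and every block keeps its weight;
\item $\langle\hat f,x'-x\rangle=0$ for every coarse vector $\hat f$;
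\item $\|Az\|_\infty\le\lambda$.
\end{itemize}
It contains $0$. Compute a vertex $z$; it has $\nu$ linearly independent tight constraints. The first two items consist of at most $\nu/8+N/24+N/24\le3\nu/8$ equations. As $\|Az\|_2^2\le\theta\nu$, at most $\theta\nu/\lambda^2=\nu/8$ constraints of the third item are tight. Hence at least $\nu/2\ge N/6$ variables are at an endpoint of their interval.

Finally, compare $f_t$ with a fine vector within distance $L/\mu^2$. Since $\|x'-x\|_1\le N$, we get
$|\langle f_t,x'-x\rangle|\le NL/\mu^2+\lambda\le(1+1536)LN^{-1/3}$.
\end{proof}

We will need to know that the time left over by a few clients can have only few orders of magnitude. The \emph{scale} of a number $v>0$ is $\lfloor\log v\rfloor$. The following is a version of a lemma of Goemans, reported by Radzik~\cite{Radzik}.

\begin{lemma}\label{lem:scales}
There is an absolute constant $t_0$ such that for $t_0\le t\le n$, the positive numbers of the form $d-p(P)$ with $P\subseteq[t]$ have at most $t^2$ different scales.
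\end{lemma}

\begin{proof}
Otherwise, by using every second scale that occurs, we find $s=\lceil t^2/2\rceil$ such numbers, each more than twice the previous one. Their $2^s$ subset sums are distinct. Each sum has the form $\alpha_0d-\sum_{i\le t}\alpha_ip_i$ with $\alpha_0,\dots,\alpha_t\in\{0,\dots,s\}$. So $2^s\le(s+1)^{t+1}$, which is false for large $t$.
\end{proof}

We now turn to a single round, which is the core of the proof. Lemma~\ref{lem:partial} can control all prefixes directly with an error of $O(N^{-1/3}\log n)\,i$, but this is useless when $N$ is small compared with $\log n$. To remove the dependence on $n$, we treat the clients after the first $N^2$ as divisible and keep track only of the time that is available for them. Related ways to handle small items appear in~\cite{EL,DKS}, and Step~3 below is a variant of the shifting technique of~\cite{FL,KK}.

\begin{lemma}\label{lem:round}
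There is an absolute constant $N_*$ with the following property. Given a fractional solution with $N\ge N_*$ fractional pieces, one can in polynomial time delete some of these pieces and change the weights and configurations of the others, so that the result is a fractional solution and
\begin{enumerate}
\item[(a)] at most $5N/6$ pieces are fractional, and all weights are multiples of $N^{-2}$;
\item[(b)] for every $i$, the service $\Pi_i$ decreases by at most $N^{-1/22}\,i$;
\item[(c)] for every $i\le N^2$, the set $S_a\cap[i]$ changes for at most $N^{-1/22}\,i$ surviving pieces $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, ``piece'' means one of the $N$ fractional pieces, and $S_a$ and $x_a$ are its original configuration and weight. The total weight of the pieces is at most $N/2$. All constants in $O(\cdot)$ are absolute, and $N$ is sufficiently large. Set
\[
Q=\lceil N^{1/21}\rceil,\qquad R=Q^3,\qquad H=N^2,\qquad\beta=N^{-1/21}\log N.
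\]
We assume $n>H$ and deal with the easier case $n\le H$ at the end. The \emph{head} of a piece $a$ is $S_a\cap[H]$, and its \emph{room} is $r_a=d-p(S_a\cap[H])$. We also let $u_a=d-p(S_a\cap[R])\ge r_a$.

\medskip\noindent\emph{Step 1: Classify the pieces.}
Call $a$ \emph{regular} if $r_a\ge u_a/(4H)$, and \emph{tight} otherwise. By Lemma~\ref{lem:scales}, the positive values $u_a$ have at most $R^2$ scales. So the positive rooms of regular pieces have $O(R^2\log N)$ scales.

Let $a$ be tight. The clients of $S_a$ in $[H]\setminus[R]$ have total processing time $u_a-r_a>u_a/2$. Thus one of them, say $h(a)$, satisfies
\begin{equation}\label{eq:tight}
p_R\ge p_{h(a)}>\frac{u_a}{2H}>r_a.
\end{equation}
We partition the tight pieces into \emph{classes} and give each tight piece a \emph{spare client} from its head.
\begin{itemize}
\item The \emph{special class} consists of the tight pieces that contain a client of $[R]\setminus[Q]$. Any such client serves as the spare client.
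\item Every other tight piece has $u_a=d-p(S_a\cap[Q])>0$. We group these pieces by the scale of $u_a$, which gives at most $Q^2$ classes by Lemma~\ref{lem:scales}. The spare client is $h(a)$.
\end{itemize}
If $a$ and $b$ are in the same class, then the spare client of $a$ has processing time greater than $r_b$. In the special class this follows from $p_R>r_b$. In the other classes, $u_b<2u_a$ and~\eqref{eq:tight} give $p_{h(a)}>u_b/(4H)>r_b$.

Sort each class by nondecreasing room and cut it into consecutive blocks of $48$ pieces, where the last block may be smaller. There are at most $N/48+Q^2+1\le N/24$ blocks in total.

\medskip\noindent\emph{Step 2: Change the weights.}
For $i\le H$ and real $s>0$, define vectors indexed by the pieces:
\[
f_i(a)=\frac{|S_a\cap[i]|}{i},\qquad
g_s(a)=\begin{cases}\min\{r_a/s,1\}&\text{if $a$ is regular,}\\0&\text{if $a$ is tight.}\end{cases}
\]
We have $\|f_{i+1}-f_i\|_\infty\le1/(i+1)$, and these terms sum to $O(\log N)$.

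Let $s_1<\dots<s_t$ be the distinct positive rooms of regular pieces. Then
\[
\|g_{s_{\ell+1}}-g_{s_\ell}\|_\infty\le1-s_\ell/s_{\ell+1}\le\min\{1,\ln(s_{\ell+1}/s_\ell)\}.
\]
The steps within one scale contribute at most $\ln2$ in total, and a step between two scales contributes at most $1$. So the sequence $f_1,\dots,f_H,g_{s_1},\dots,g_{s_t}$ satisfies the hypothesis of Lemma~\ref{lem:partial} with $L=O(Q^6\log N)$.

Apply that lemma with the blocks from Step~1. Since $LN^{-1/3}=O(\beta)$, the new weights $x'$ satisfy
\begin{equation}\label{eq:tests}
|\langle f_i,x'-x\rangle|=O(\beta)\quad(i\le H),\qquad|\langle g_s,x'-x\rangle|=O(\beta)\quad(s>0).
\end{equation}
The second bound holds for all $s$ because every $g_s$ is a convex combination of $0,g_{s_1},\dots,g_{s_t}$. Indeed, $g_s$ is constant for $s\le s_1$, affine in $1/s$ between consecutive values $s_\ell$, and equal to $(s_t/s)g_{s_t}$ for $s\ge s_t$. (If $t=0$, then $g_s=0$.)

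\medskip\noindent\emph{Step 3: Create room in the tight pieces.}
Consider one class, with blocks $B_1,B_2,\dots$ in sorted order. Let $w_\ell$ be the weight of $B_\ell$, which is the same under $x$ and $x'$. Start with $W=1/N$ and scan the blocks in order. Whenever $w_\ell>W$, \emph{mark} $B_\ell$ and add $w_\ell$ to $W$. Each mark at least doubles $W$, and $W\le N$ throughout. So at most $2\log N$ blocks of the class are marked.

Do this for all classes, and remove the spare client from the head of every piece in a marked block. Let $r'_a\ge r_a$ denote the resulting rooms. We claim that for every class $K$ and every $v\ge0$,
\begin{equation}\label{eq:dominate}
\sum_{a\in K:\,r'_a>v}x'_a\ \ge\sum_{a\in K:\,r_a>v}x_a-\frac1N.
\end{equation}
This is trivial if no $a\in K$ has $r_a>v$. Otherwise, let $B_\ell$ be the first block that contains such a piece. The sum on the right is at most $w_\ell+w_{\ell+1}+\cdots$. The sum on the left includes all blocks after $B_\ell$. By the property of spare clients, it also includes all marked blocks of $K$. If $B_\ell$ is marked, we are done. If not, the marked blocks before $B_\ell$ have total weight at least $w_\ell-1/N$, and we are done again.

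Integrate~\eqref{eq:dominate} over $v\in[0,s]$, sum over the at most $Q^2+1$ classes, and use~\eqref{eq:tests} for the regular pieces. This gives an explicit rational $\eta=O(\beta)$, with $\eta>0$, such that
\begin{equation}\label{eq:room}
\sum_ax'_a\min\{r'_a,s\}\ \ge\ \sum_ax_a\min\{r_a,s\}-\eta s\qquad\text{for all }s\ge0.
\end{equation}

Let $D_i$ be the number of pieces that lose a client of $[i]$ in this step. Then $D_i=0$ for $i\le Q$. For $Q<i\le R$, only the special class contributes, so $D_i\le96\log N$. For $i>R=Q^3$, we have $D_i\le96(Q^2+1)\log N$. In all cases,
\begin{equation}\label{eq:drops}
D_i\le\frac{192\log N}{Q}\,i=O(\beta)\,i.
\end{equation}

\medskip\noindent\emph{Step 4: Redistribute the clients after $H$.}
Delete the pieces with $x'_a=0$. For $i>H$, let $e_i=\sum_{a:\,i\in S_a}x_a$ be the service that $i$ originally received from all $N$ pieces. Let $U=\{i>H:e_i>\eta\}$. Build a flow network with the following arcs:
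\begin{itemize}
\item from the source to each $i\in U$, with capacity $p_i(e_i-\eta)$;
\item from each $i\in U$ to each surviving piece $a$, with capacity $p_ix'_a$;
\item from each surviving piece $a$ to the sink, with capacity $x'_ar'_a$.
\end{itemize}
Consider a cut, and let $I\subseteq U$ be the clients on its source side. Its capacity is at least $\sum_{i\in U\setminus I}p_i(e_i-\eta)+\sum_ax'_a\min\{r'_a,p(I)\}$. Since $p(S_a\cap I)\le\min\{r_a,p(I)\}$, inequality~\eqref{eq:room} gives
\[
\sum_ax'_a\min\{r'_a,p(I)\}\ \ge\ \sum_ax_a\,p(S_a\cap I)-\eta\,p(I)=\sum_{i\in I}p_i(e_i-\eta).
\]
Therefore a maximum flow saturates all arcs that leave the source.

For each surviving piece $a$, define $y^a\in[0,1]^n$ as follows. On $[H]$, it is the indicator vector of the head of $a$ after Step~3. For $i\in U$, the entry $y^a_i$ is the flow from $i$ to $a$ divided by $p_ix'_a$. All other entries are zero. Then $\sum_ip_iy^a_i\le d$, and $\sum_ax'_ay^a_i\ge e_i-\eta$ for all $i>H$. Give $a$ the configuration $S(y^a)$ of Lemma~\ref{lem:floor}. This leaves its head as it was after Step~3.

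\medskip\noindent\emph{Step 5: Shorten the weights.}
On each day, round all weights but one down to multiples of $N^{-2}$, add the difference to the remaining piece, and delete pieces of weight zero. This moves a total weight of at most $1/N$, so it decreases $\Pi_i$ by at most $i/N$.

\medskip
Property~(a) holds because at least $N/6$ pieces were deleted, and~(c) follows from~\eqref{eq:drops}. For~(b), first let $i\le H$. Steps~2 and~3 decrease $\Pi_i$ by $O(\beta)\,i$, by~\eqref{eq:tests} and~\eqref{eq:drops}, and Step~4 has no effect. For $i>H$, Steps~2--4 decrease $\Pi_i$ by at most
\[
O(\beta)\,H+\eta\,(i-H)+N=O(\beta)\,i.
\]
Here the term $N\le i/N$ bounds the loss in Lemma~\ref{lem:floor}. Including Step~5, the loss is $O(\beta)\,i$, which is at most $N^{-1/22}\,i$ for large $N$.

If $n\le H$, we apply Lemma~\ref{lem:partial} to $f_1,\dots,f_n$ with no blocks and then perform Step~5. No configuration changes, and the same bounds hold.
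\end{proof}

Combining the lemmas gives our main result.

\begin{theorem}\label{thm:main}
For every fixed integer $q\ge1$, there is a deterministic polynomial-time algorithm that, given a YES-instance of ESSD*, computes a $(k-1)$-equitable set of schedules in which at most $\lfloor n/q\rfloor$ clients are satisfied on fewer than $k$ days.
\end{theorem}

\begin{proof}
Let $\eps=1/(3q)$. Fix an integer $N_0\ge\max\{N_*,1/\eps\}$ with
\[
\frac{N_0^{-1/22}}{1-(5/6)^{1/22}}\le\eps,
\]
and let $J=\min\{n,N_0^2\}$. The algorithm works as follows.
\begin{enumerate}
\item Enumerate all multisets of $m$ configurations $P_1,\dots,P_m\subseteq[J]$. There are at most $(m+1)^{2^J}$ of them. Run the procedure of Lemma~\ref{lem:lp} on each, until it returns a conforming fractional solution with $c_i\ge k-\eps$ for all $i$.
\item While there are at least $N_0$ fractional pieces, apply Lemma~\ref{lem:round}.
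\item For each day, let $y$ be the weighted average of the indicator vectors of its configurations, and give the day the configuration $S(y)$ of Lemma~\ref{lem:floor}.
\item Apply Lemma~\ref{lem:exchange} with $k_i=k-1$ if $q$ divides $i$, and $k_i=k$ otherwise.
\end{enumerate}
Since the days are interchangeable, one of the multisets in Step~1 is the restriction of a $k$-equitable solution to $[J]$. So Step~1 succeeds, and afterwards $\Pi_i\ge(k-\eps)i$.

In Step~2, the number $N$ of fractional pieces drops by a factor of at least $6/5$ per round, and every round has $N\ge N_0$. So the values $N^{-1/22}$ sum to at most $\eps$. By Lemma~\ref{lem:round}(b), each $\Pi_i$ decreases by at most $\eps i$. By Lemma~\ref{lem:round}(c), for each $i\le J$ there are at most $\eps i$ surviving pieces whose intersection with $[i]$ has ever changed.

In Step~3, each day loses less than one unit of service on $[i]$. It loses nothing if all its pieces have the same intersection with $[i]$. For $i\le J$, this was true of every day after Step~1, so it now fails for at most $\eps i$ days. For $i>J$, it fails for at most $N_0\le\eps i$ days, because fewer than $N_0$ pieces are fractional.

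After Step~3 we therefore have $\Pi_i\ge ki-3\eps i=ki-i/q$. As $\Pi_i$ is now an integer, $\Pi_i\ge ki-\lfloor i/q\rfloor=k_1+\dots+k_i$. So Lemma~\ref{lem:exchange} applies and yields the required schedules.

The running time is polynomial because $J$ is bounded by a constant, Step~2 has logarithmically many rounds, and the weights have logarithmic bit length after every round.
\end{proof}

By trying every $k\le m$, we obtain a solution of the maximization problem with value at least $\mathrm{OPT}-1$. If we skip the enumeration, the same rounding bounds the integrality gap.

\begin{corollary}\label{cor:gap}
There is an absolute constant $C$ such that the following holds for all instances of ESSD*. If some fractional solution has $c_i\ge k$ for all $i$, then a $(k-C)$-equitable set of schedules exists and can be computed in polynomial time.
\end{corollary}

\begin{proof}
Take $\eps$ and $N_0$ as above for $q=1$, and run Steps~1--3 with $J=0$. Step~3 loses at most $N_0$ on each prefix, so $\Pi_i\ge(k-2\eps)i-N_0\ge(k-N_0-1)i$. Let $C=N_0+1$. If $k>C$, apply Lemma~\ref{lem:exchange} with all targets equal to $k-C$. Otherwise there is nothing to prove.
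\end{proof}

\section{Days with Different Processing Times}

In this section, we show that the approximability of ESSD depends on the size of $k$ relative to $n$.

\subsection{Hardness Result}

For constant $k$, our reduction is elementary. For growing $k$, we keep its size polynomial by using walks in an expander, as in the derandomized graph products of~\cite{AFWZ}.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge1$, it is NP-hard to distinguish ESSD instances that have a $k$-equitable set of schedules from those that have no $1$-equitable set. The same holds on instances with $k=\Theta(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a 3-CNF formula with a set $\mathcal{C}$ of $M\ge2$ clauses. Let $\mathcal{W}\subseteq\mathcal{C}^k$ be a family of at least $M$ tuples, to be chosen later. We create a day $(t,\ell,h)$ for every literal $\ell$ and all $t,h\in[k]$. There are two kinds of clients.
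\begin{itemize}
\item For every $t\in[k]$ and every variable $v$, there is a \emph{variable client} $(t,v)$. Its processing time is $d$ on the days $(t,v,h)$ and $(t,\neg v,h)$ with $h\in[k]$.
\item For every $(C_1,\dots,C_k)\in\mathcal{W}$ and every choice of numbers $h_{t,\ell}\in[k]$ for $t\in[k]$ and $\ell\in C_t$, there is a \emph{clause client}. Its processing time is $1$ on the days $(t,\ell,h_{t,\ell})$.
\end{itemize}
Here $d$ is the number of clause clients. All other processing times are $d+1$, and every day has deadline $d$. We have $M\le n\le3Mk+|\mathcal{W}|\,k^{3k}$.

$(\Rightarrow)$: Fix a satisfying assignment. On day $(t,\ell,h)$, serve the variable client if $\ell$ is false, and serve all jobs of length $1$ if $\ell$ is true. Each variable client is satisfied $k$ times. Each clause client is satisfied at least once for each $t\in[k]$.

$(\Leftarrow)$: Consider a $1$-equitable set of schedules. For each variable client $(t,v)$, pick one day $(t,\ell,h)$ on which it is satisfied, and let the assignment $\alpha_t$ make $\ell$ false. No other client is satisfied on a picked day. Suppose that $\mathcal{W}$ contains a tuple $(C_1,\dots,C_k)$ such that $\alpha_t$ violates $C_t$ for every $t$. Then we can choose the numbers $h_{t,\ell}$ so that all days $(t,\ell,h_{t,\ell})$ with $\ell\in C_t$ are picked. The corresponding clause client is never satisfied, a contradiction.

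It remains to choose $\mathcal{W}$ so that such a tuple exists whenever $\varphi$ is a NO-instance. For fixed $k$, take $\mathcal{W}=\mathcal{C}^k$.

For growing $k$, we use the PCP theorem~\cite{ALMSS}: for some constant $\delta>0$, it is NP-hard to distinguish satisfiable formulas from formulas in which every assignment violates at least $\delta M$ clauses. For a suitable constant $D$ and all large $M$, one can construct in polynomial time a $D$-regular graph on $\mathcal{C}$ whose nontrivial eigenvalues have absolute value less than $\delta D/2$~\cite{Alon}. By the expander mixing lemma, any two vertex sets of size at least $\delta M/2$ are joined by an edge. Let $\mathcal{W}$ be the set of walks with $k$ vertices in this graph.

Let $V_t$ be the set of clauses violated by $\alpha_t$, so $|V_t|\ge\delta M$. Let $A_1=V_1$, and let $A_t$ consist of the clauses of $V_t$ that have a neighbor in $A_{t-1}$. If $|A_{t-1}|\ge\delta M/2$, then $|V_t\setminus A_t|<\delta M/2$, and hence $|A_t|\ge\delta M/2$. By induction $A_k\neq\emptyset$, which gives the required walk. For $k=\lceil\log M/\log\log M\rceil$, we have $n\le3Mk+MD^kk^{3k}=M^{O(1)}$. So the reduction is polynomial and $k=\Theta(\log n/\log\log n)$.
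\end{proof}

\subsection{Algorithmic Result}

We now show that the threshold in Theorem~\ref{thm:hard} has the right order of magnitude. The first half of the proof is the rounding technique of Lenstra, Shmoys, and Tardos~\cite{LST}.

\begin{theorem}\label{thm:threshold}
Given a YES-instance of ESSD with $(k/2)^{k/2}>n$, one can compute a $1$-equitable set of schedules in polynomial time. The condition holds if $k$ is at least a sufficiently large constant times $\log n/\log\log n$.
\end{theorem}

\begin{proof}
Introduce a variable $y_{i,j}\in[0,1]$ whenever $p_{i,j}\le d_j$. Compute a vertex of the nonempty polytope defined by $\sum_jy_{i,j}=k$ for all $i$ and $\sum_ip_{i,j}y_{i,j}\le d_j$ for all $j$. The fractional variables form a bipartite graph between clients and days. Since $y$ is a vertex, every component has at most as many edges as nodes. So we can orient the graph with all out-degrees at most one.

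Call $i$ a \emph{resident} of day $j$ if $y_{i,j}=1$, and the \emph{guest} of day $j$ if there is an arc from $j$ to $i$. Each day has at most one guest, and it can satisfy either its guest or all its residents. If the fractional variables of a client sum to an integer $s>0$, then the client has at least $s+1$ edges, and thus at least $s$ incoming arcs. So every client is a resident or a guest on at least $k$ days.

Let every client that is a guest on at least $k/2$ days choose one of these days, uniformly and independently. The chosen days serve their guests, and the other days serve their residents. Any remaining client is a resident on more than $k/2$ days, and it fails only if all of them are chosen. This is impossible if two of these days have the same guest. Otherwise, it has probability at most $(2/k)^{k/2}<1/n$. These probabilities are explicit products, so the method of conditional expectations finds choices for which no client fails.
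\end{proof}

For still larger $k$, almost nothing is lost. The proof of Lemma~\ref{lem:lp} with $J=0$ and $\eps=1$ does not use that the days are identical. Choose one piece per day, independently and according to the weights. By the Chernoff bound, with probability at least $1/2$ every client is then satisfied on at least $k-1-\sqrt{2k\ln(2n)}$ days.

\section{Precedence Constraints}

As observed in~\cite{HHMMNS}, paths in the precedence DAG can simulate processing times. We use this to transfer our hardness result to ESPC.

\begin{corollary}\label{cor:espc}
Both statements of Theorem~\ref{thm:hard} also hold for ESPC.
\end{corollary}

\begin{proof}
Start from the instance in the proof of Theorem~\ref{thm:hard}, where $2\le d\le n$. Add $k$ new days with deadline $d$, and add $d$ dummy clients $z_1,\dots,z_d$ whose jobs form a directed path on every day. On an old day, a job of former length $1$ has no predecessor, a job of former length $d$ gets an arc from $z_{d-1}$, and a job of former length $d+1$ gets an arc from $z_d$. On a new day, every original job gets an arc from $z_d$.

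On each old day, the same sets of original clients can be satisfied as before. The new days can satisfy all dummy clients but no original client. So both directions of the reduction are preserved, and the number of clients at most doubles.
\end{proof}

\section{Conclusion}

For identical days with a single deadline, the equity parameter can be approximated to within one day, and this is optimal unless $\mathrm{P}=\mathrm{NP}$. When processing times or precedence constraints may change from day to day, no nontrivial guarantee is possible for small $k$.

Several questions remain. The most important one is whether $k-1$ can be reached with a practical running time. A natural first step is to determine the best constant in Corollary~\ref{cor:gap}, since $C=1$ would make the enumeration unnecessary for reaching $k-1$. We also leave open the intermediate case in which the processing times are the same on all days but the deadlines vary.

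\end{document}
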